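# Sharp a posteriori error estimates on anisotropic meshes in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Singularly perturbed semilinear reaction-diffusion equations are discretized on simplicial meshes in $\mathbb R^d$ that satisfy only the maximum angle condition. We construct a guaranteed upper bound for the energy-norm error and an estimator for the maximum-norm error. Up to data oscillation, both are reliable and efficient, uniformly in the aspect ratios and the perturbation parameter, and for linear equations they reproduce the error to any prescribed tolerance. The work per element is polylogarithmic in the tolerance, the perturbation parameter and the smallest altitude in the mesh. The proof rests on a regularity theorem: for piecewise polynomial data, the solution is analytic along all deformations that preserve the mesh, with a radius independent of the element shapes.

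## 1. Introduction

This paper concerns the error of finite element approximations to

$$-\varepsilon^2\triangle u+f(x;u)=0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega, \tag{1.1}$$

where $\Omega\subset\mathbb R^d$, $d\ge2$, is a bounded Lipschitz polytope and $0<\varepsilon\le1$. The function $f$ is measurable in $x$, $f(\cdot;0)$ is bounded, and

$$b(x)\le\frac{f(x;s)-f(x;t)}{s-t}\le b(x)+\omega\qquad\text{for }s\ne t. \tag{1.2}$$

Here $\omega\ge0$ is a constant, and $b$ is piecewise polynomial on the mesh, with $b\ge C_f\ge0$ and $C_f+\varepsilon^2\ge1$. The linear case is $\omega=0$, and in the general case one may take $b=C_f$. The energy norm is

$$|||v|||:=\bigl\{\varepsilon^2\|\nabla v\|^2+\|b^{1/2}v\|^2\bigr\}^{1/2}.$$

We ask how precisely, and at what cost, the error of a computed solution $u_h$ can be determined on an anisotropic mesh. To state the answer in its simplest form, let $f=bu-F$ with a piecewise polynomial $F$, $|F|\le1$. Let the mesh have $N$ elements and smallest altitude $h$. For every $\tau\in(0,\frac12)$ we compute numbers $\mathcal E$ and $\mathcal E_\infty$ such that

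$$|||u_h-u|||\le\mathcal E\le|||u_h-u|||+\tau,\qquad \bigl|\,\mathcal E_\infty-\|u_h-u\|_\infty\bigr|\le\tau, \tag{1.3}$$

in $O\bigl(N\log^{C}\frac1{\varepsilon h\tau}\bigr)$ operations.

Our starting point is Kopteva's fully computable estimator [18]. It treats linear elements and the energy norm in two dimensions, under the maximum angle condition and several further restrictions on node patches. Its efficiency is established for partially structured meshes. The present results go further in the following respects.

- They hold for tetrahedral meshes, and indeed in every dimension and for every polynomial degree.
- Adjacent elements may have unrelated sizes and orientations, and any number of elements may share a node.
- Efficiency holds on all these meshes. For linear equations the effectivity index is, up to data oscillation, as close to one as desired.
- The maximum norm is covered, with no logarithmic factor between the upper and lower bounds.
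- No discrete equation for $u_h$ is used, so quadrature and algebraic errors are included.

On shape-regular meshes, guaranteed estimators that are robust in $\varepsilon$ are given in [1, 29], and maximum-norm estimators in [7]. On anisotropic meshes, the bounds of [21, 22, 10] contain a matching function, which depends on the unknown error and can be of the size of the aspect ratio. Other approaches rely on superconvergence [26] or saturation [11]. Upper bounds without matching functions were obtained in two dimensions in [16, 17, 18], and corresponding lower bounds in the energy norm, under structural conditions, in [18, 19]. A recent example [12] shows that even the globally optimal Raviart–Thomas flux need not be uniformly efficient under the maximum angle condition. We know of no earlier estimator proved to be reliable and efficient, uniformly in the aspect ratios, on general tetrahedral meshes satisfying that condition.

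The main new ingredient is geometric. The maximum angle condition makes the Macbeath regions [24] of the elements depend Lipschitz continuously on their centres. This supplies many Lipschitz vector fields tangent to all mesh faces, as in Mostowski's Lipschitz stratifications [27], but with uniform constants. Analyticity along these fields follows from a parameter argument of the kind used by Angenent [2]. We combine this with three familiar tools: geometric $hp$ refinement (see [25]), multilevel preconditioning [5], and fast summation of Gaussians [9, 15].

The estimators are not patchwise local, and §9 shows that no such estimator can be robust. They use a reconstruction accurate enough to serve as a reference solution, and the content of (1.3) is that anisotropy raises its cost only by logarithms. The power of the logarithm is large, and we make no claim about practical performance.

The mesh assumptions are stated in §2 and the main results in §3. The regularity theory occupies §§4–5. The reconstruction is defined in §6 and computed in §§7–8.

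*Notation.* We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L_2$ norm and inner product, $\|\cdot\|_\infty$ for the maximum norm, $B_r$ for the open ball of radius $r$ about $0$, and $\delta(x):=\operatorname{dist}(x,\partial\Omega)$. The constants $C$, $c$, and those implied by $\lesssim$, $\simeq$ and $O(\cdot)$, depend only on $\Omega$, $\|b\|_\infty$, the degree $p$ and the constant $c_0$ below. An operation is an arithmetic operation, a comparison or an evaluation of an elementary function on real numbers.

## 2. Triangulation assumptions

Let $\mathcal T$ be a conforming mesh of $N$ closed simplices, with nodes $z$ and hat functions $\phi_z$. Let $h\le1$ be a lower bound for all altitudes. We make one assumption.

- *Maximum angle condition.* Each $T\in\mathcal T$ has $d$ edges whose unit direction vectors have a determinant of modulus at least $c_0>0$.

For $d=2,3$ this is equivalent to the usual condition; see [13, 20]. It is used only through the following consequence. The piecewise linear interpolant $\psi^I$ of a $1$-Lipschitz function has derivatives at most $1$ along edges, so

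$$|\nabla\psi^I|\lesssim1. \tag{2.1}$$

For any mesh one also has

$$\bigl|\{x\in\Omega:\ x\text{ is within distance }t\text{ of a facet of }\mathcal T\}\bigr|\lesssim t/h. \tag{2.2}$$

We use three standard properties of Lipschitz domains. Two points of $\bar\Omega$ can be joined through $\Omega$ by a polygonal path of length comparable to their distance. A fixed fraction of every ball centred on $\partial\Omega$ lies outside $\Omega$. Finally, Hardy's inequality holds:

$$\|v/\delta\|\le C_\Omega\|\nabla v\|\qquad\forall v\in H^1_0(\Omega). \tag{2.3}$$

One can take $C_\Omega=2$ for convex $\Omega$, and an exterior cone gives an explicit value in general [6]. A crude value suffices, because $C_\Omega$ will multiply a term smaller than the tolerance.

## 3. A posteriori error estimators. Main results

### 3.1. The reconstruction space

Let $T$ have barycentric coordinates $\phi_0,\dots,\phi_d$. The part of $T$ where $\phi_0$ is the largest coordinate is mapped onto $[0,1]^d$ by

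$$\xi_j:=\phi_j/\phi_0,\qquad j=1,\dots,d.$$

Doing this for each vertex divides $T$ into $d+1$ *cubes*. The grid $\{0,2^{-q},2^{1-q},\dots,\frac12,1\}$ in each $\xi_j$ divides a cube into *cells*, which are convex polytopes. A cell is *inner* if all $\xi_j\ge2^{-q}$ on it.

Let $V_q$ consist of the continuous functions on $\bar\Omega$ that are, on each cell, polynomials of degree at most $q$ in each $\xi_j$. This space is generated by one construction on the reference simplex, and $\dim V_q\lesssim Nq^{2d}$. Adjacent cubes induce the same coordinates on their common face. Hence cellwise tensor-product Chebyshev–Lobatto interpolation defines an operator $I_q:C(\bar\Omega)\to V_q$.

On each cell $Q$, let $\varrho$ be a constant between $\max_Q\delta$ and $2\max_Q\delta$.

### 3.2. The estimators

Let $u_h\in H_0^1(\Omega)$ be arbitrary, and let $f_h^I$ be any approximation of $f_h:=f(\cdot;u_h)$. We require only that $u_h$, $f_h^I$ and $b$ be piecewise polynomials of degree at most $p$. The last two may be discontinuous. Set

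$$F:=bu_h-f_h^I,\qquad \mu:=C_f+\varepsilon^2(\operatorname{diam}\Omega)^{-2},\qquad \mathrm{osc}:=\mu^{-1/2}\|f_h-f_h^I\|.$$

Then $\mu\gtrsim1$ and $|||v|||^2\ge\mu\|v\|^2$, so $|||v|||\simeq\varepsilon\|\nabla v\|+\|v\|$ on $H_0^1(\Omega)$. For $w\in V_q$ and $\sigma\in V_q^d$, define

$$\mathcal R:=C_\Omega\,\varepsilon^{-1}\bigl\|\varrho\,(\varepsilon^2\operatorname{div}\sigma-bw+F)\bigr\|,$$

$$\mathcal E:=\bigl\{\varepsilon^2\|\nabla u_h-\sigma\|^2+\|b^{1/2}(u_h-w)\|^2\bigr\}^{1/2}+\mathcal R,\qquad \mathcal E_\infty:=\|u_h-w\|_\infty .$$

The first result is of a standard type; compare [18, Theorem 4.1] and [28].

**Theorem 3.1.** *For any $w\in V_q$ and $\sigma\in V_q^d$, one has $|||u_h-u|||\le\mathcal E+\mathrm{osc}$.*

*Proof.* Let $e:=u_h-u$. By (1.1), (1.2) and integration by parts,

$$\begin{aligned}|||e|||^2&\le\varepsilon^2\langle\nabla u_h,\nabla e\rangle+\langle f_h,e\rangle\\&=\varepsilon^2\langle\nabla u_h-\sigma,\nabla e\rangle+\langle b(u_h-w),e\rangle-\langle\varepsilon^2\operatorname{div}\sigma-bw+F,e\rangle+\langle f_h-f_h^I,e\rangle .\end{aligned}$$

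Apply the Cauchy–Schwarz inequality, together with (2.3) in the third term. ∎

The difficulty is to find a good pair $(w,\sigma)$ with $q$ small, and to find it cheaply. Let $U\in H_0^1(\Omega)$ solve

$$-\varepsilon^2\triangle U+bU=F. \tag{3.1}$$

**Theorem 3.2 (main result).** *Let $\mathcal T$ satisfy the maximum angle condition, $0<\tau<\frac12$, and $L:=\log\frac1{\varepsilon h\tau}$.*

*(i) There are $q\lesssim L$, $w\in V_q$ and $\sigma\in V_q^d$ such that*

$$\|U-w\|_\infty+\|\nabla U-\sigma\|+\mathcal R\le\tau\|F\|_\infty. \tag{3.2}$$

*(ii) Such a pair can be computed in $O(NL^C)$ operations, where the exponent depends only on $d$.*

**Corollary 3.3.** *With this pair and $\tau_F:=\tau\|F\|_\infty$,*

$$|||u_h-u|||-\mathrm{osc}\ \le\ \mathcal E\ \le\ (1+\omega/\mu)\,|||u_h-u|||+\mathrm{osc}+C\tau_F, \tag{3.3}$$

$$\bigl|\,\mathcal E_\infty-\|u_h-u\|_\infty\bigr|\ \lesssim\ \omega\min\{\mathcal E_\infty,\|u_h-u\|_\infty\}+\|f_h-f_h^I\|_\infty+(1+\omega)\tau_F. \tag{3.4}$$

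*Proof.* Let $e:=u_h-u$ and $\tilde e:=u_h-U$. Write $f_h-f(\cdot;u)=\beta e$ with $b\le\beta\le b+\omega$. Then

$$(-\varepsilon^2\triangle+b)(e-\tilde e)=f_h-f_h^I-(\beta-b)e,\qquad(-\varepsilon^2\triangle+\beta)(e-\tilde e)=f_h-f_h^I-(\beta-b)\tilde e .$$

The first identity gives $|||e-\tilde e|||\le\mathrm{osc}+(\omega/\mu)|||e|||$. By (3.2), $\mathcal E\le|||\tilde e|||+C\tau_F$. With Theorem 3.1, this proves (3.3).

By the maximum principle and $C_f+\varepsilon^2\ge1$, both operators have uniformly bounded inverses in $L_\infty(\Omega)$. Hence

$$\|e-\tilde e\|_\infty\lesssim\|f_h-f_h^I\|_\infty+\omega\min\{\|e\|_\infty,\|\tilde e\|_\infty\}.$$

As $|\mathcal E_\infty-\|\tilde e\|_\infty|\le\tau_F$, we get (3.4). ∎

Thus both estimators are reliable and efficient for every fixed $\omega$. In the setting of (1.3) one has $U=u$. Then (3.2) also determines the error on every element, and in the balanced norm $\varepsilon^{1/2}\|\nabla\cdot\|+\|\cdot\|$, to within $\tau$ up to a constant factor.

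*Remark 3.4 (evaluation).* On each cell, the integrands in $\mathcal E$ are polynomials in $\xi$ times a power of $1+\sum_j\xi_j$, and they are integrated in closed form. The weights $\varrho$ and, to relative accuracy $\tau$, the number $\mathcal E_\infty$ are found by bisection, since polynomial inequalities in a fixed number of variables are decidable in polynomial time [4]. All this takes $O(NL^C)$ operations.

*Remark 3.5 (reconstruction by least squares).* One may instead choose $(w,\sigma)$ to minimize $(1+t)(\mathcal E-\mathcal R)^2+(1+t^{-1})\mathcal R^2$ for a small $t>0$. This quadratic functional dominates $\mathcal E^2$ and leads to a sparse symmetric system. By part (i), its minimum is at most $(1+t)(|||u_h-U|||+C\tau_F)^2+(1+t^{-1})\tau_F^2$. The algorithm of §§7–8 is needed only for the operation count.

From now on we normalize $\|F\|_\infty=1$.

## 4. Vector fields tangent to the mesh

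For $x\in\bar\Omega$, let

$$M(x):=\Bigl\{\sum_z\theta_z\phi_z(x)\,z\ :\ |\theta_z|\le1,\ \ \sum_z\theta_z\phi_z(x)=0\Bigr\}.$$

If $x$ belongs to an element or a face $T$, then $M(x)=\{y:x\pm y\in T\}$, so $x+M(x)$ is the Macbeath region of $T$ at $x$. The set $M(x)$ is convex and symmetric, and

$$(1-t)M(x)\subset M(x')\subset(1+t)M(x)\qquad\text{for }x'\in x+tM(x),\ \ 0\le t\le1. \tag{4.1}$$

**Lemma 4.1.** *For $x,x'\in\bar\Omega$, the Hausdorff distance between $M(x)$ and $M(x')$ is at most $\Lambda|x-x'|$, where $\Lambda\lesssim1$.*

*Proof.* By the path property of $\Omega$, it suffices to consider $x,x'$ in one element. Regard $\{\phi_z(x)\}$ and $\{\phi_z(x')\}$ as probability measures on its vertices. By Kantorovich duality and (2.1), they have a coupling $\{\pi_{zz'}\}$ with

$$\sum_{z,z'}\pi_{zz'}|z-z'|=\sup_{\operatorname{Lip}\psi\le1}\bigl(\psi^I(x)-\psi^I(x')\bigr)\lesssim|x-x'|.$$

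Given $y=\sum_z\theta_z\phi_z(x)z\in M(x)$, set $y':=\sum_{z,z'}\theta_z\pi_{zz'}z'$. The coefficient of $z'$ has modulus at most $\phi_{z'}(x')$, and the coefficients sum to zero. So $y'\in M(x')$, and $|y-y'|\le\sum\pi_{zz'}|z-z'|$. ∎

**Lemma 4.2.** *There is $\Lambda'\lesssim1$ with the following property. For any $x_0\in\bar\Omega$ and $y_0\in M(x_0)$, there is a $\Lambda'$-Lipschitz field $X:\mathbb R^d\to\mathbb R^d$ with $X(x_0)=y_0$ and $X(x)\in M(x)$ for all $x\in\bar\Omega$.*

*Proof.* We use the Steiner selection, as in [3, Chap. 9]. Let

$$M_0(x):=\{y\in M(x):|y-y_0|\le2\Lambda|x-x_0|\}.$$

This set is nonempty by Lemma 4.1. Take $y\in M_0(x)$ and $x'\ne x$, and put $t:=|x-x'|$, $s:=|x'-x_0|$. There are $y',y''\in M(x')$ with $|y'-y|\le\Lambda t$ and $|y''-y_0|\le\Lambda s$. Then $|y'-y_0|\le\Lambda(2s+3t)$. Consequently, the point $(sy'+3ty'')/(s+3t)$ belongs to $M_0(x')$ and lies within $9\Lambda t$ of $y'$. Thus $M_0$ is $10\Lambda$-Lipschitz.

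The Steiner point of a compact convex set belongs to that set and is $d$-Lipschitz in the Hausdorff distance. Let $X(x)$ be the Steiner point of $M_0(x)$, and extend $X$ to $\mathbb R^d$ by Kirszbraun's theorem. ∎

We call $X$ *tangential* if it is $\Lambda'$-Lipschitz and $X(x)\in M(x)$ on $\bar\Omega$. For such a field, put

$$\Phi_\zeta(x):=x+\zeta X(x),\qquad\zeta\in\mathbb C,$$

and fix $\kappa_0\le\min\{\frac12,\frac1{8\Lambda'}\}$. For real $|t|\le\kappa_0$, the map $\Phi_t$ is a uniformly bi-Lipschitz homeomorphism of $\mathbb R^d$. It maps every face of every element into itself, and hence onto itself by a degree argument. So it preserves each element, $\Omega$ and $\mathbb R^d\setminus\Omega$. In particular, by Lemma 4.2,

$$\delta(x+ty)\simeq\delta(x)\qquad\text{for }y\in M(x),\ |t|\le\kappa_0. \tag{4.2}$$

## 5. Analyticity uniform in the aspect ratios

**Theorem 5.1.** *If $\kappa_0\simeq1$ is sufficiently small, then for every tangential $X$ the map $t\mapsto U\circ\Phi_t$ extends to a holomorphic map $\zeta\mapsto U_\zeta\in H^1_0(\Omega)$ on $|\zeta|\le\kappa_0$, with $|||U_\zeta|||\lesssim1$.*

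*Proof.* For real $\zeta$, a change of variables gives, for all $v\in H_0^1(\Omega)$,

$$\int_\Omega\bigl(\varepsilon^2D\Phi_\zeta^{-\top}\nabla U_\zeta\cdot D\Phi_\zeta^{-\top}\nabla v+(b\circ\Phi_\zeta)U_\zeta v\bigr)\det D\Phi_\zeta=\int_\Omega(F\circ\Phi_\zeta)\,v\det D\Phi_\zeta .$$

Since $\Phi_\zeta$ preserves each element, $b\circ\Phi_\zeta$ and $F\circ\Phi_\zeta$ are polynomials in $\zeta$. For $x\in T$ and complex $|\zeta|\le1$, the barycentric coordinates of $\Phi_\zeta(x)$ in $T$ have modulus at most $2$, so these polynomials are uniformly bounded.

All coefficients above are therefore holomorphic in $\zeta$ with values in $L_\infty(\Omega)$, and differ by $O(|\zeta|)$ from their values at $0$. As $|||v|||\simeq\varepsilon\|\nabla v\|+\|v\|$, a Neumann series yields the assertion. ∎

We turn this into pointwise bounds by Gaussian smoothing. For a constant $\kappa\le\kappa_0$, to be fixed in Lemma 5.3, define

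$$\mathcal D_T:=\{x\in\mathbb C^d:\ |\operatorname{Im}\phi_j(x)|<\kappa\operatorname{Re}\phi_j(x),\ \ j=0,\dots,d\},$$

where $\phi_j$ are the barycentric coordinates of $T$. Its points are exactly $x+isy$ with $x\in\operatorname{int}T$, $y\in M(x)$ and $|s|<\kappa$.

Let $\mathcal A$ be the set of functions $g$ on $\Omega$ whose restriction to each $\operatorname{int}T$ has a bounded holomorphic extension to $\mathcal D_T$. Let $[g]$ be the supremum of the moduli of these extensions. Then $[g_1g_2]\le[g_1][g_2]$ and $[b]+[F]\lesssim1$.

Let $G_r(x):=\pi^{-d/2}r^{-d}e^{-x\cdot x/r^2}$. Functions on $\Omega$ are extended by zero in convolutions, so $G_r*g$ is entire.

**Lemma 5.2.** *Let $g\in\mathcal A$ and $|\alpha|\le2$. At all points of $\mathbb C^d$ within distance $r/2$ of $\bigcup_T\mathcal D_T$,*

$$r^{|\alpha|}|D^\alpha G_r*g|\lesssim[g],\qquad r^{|\alpha|}|D^\alpha G_r*U|\lesssim r^{-d/2}.$$

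*Proof.* Let $X$ be tangential and $x^*\in\mathbb C^d$. For small real $\zeta$,

$$(G_r*g)(x^*)=\int_\Omega G_r\bigl(x^*-\Phi_\zeta(y)\bigr)\,g\bigl(\Phi_\zeta(y)\bigr)\det D\Phi_\zeta(y)\,dy. \tag{5.1}$$

For $y\in\operatorname{int}T$ one has $\phi_j(\Phi_\zeta(y))=\phi_j(y)(1+\zeta\theta_j)$ with real $|\theta_j|\le1$. So $\Phi_\zeta(y)\in\mathcal D_T$ in the rhombus $|\operatorname{Im}\zeta|<\kappa(1-|\operatorname{Re}\zeta|)$. The right-hand side of (5.1) is holomorphic there, and the identity persists.

Suppose that $|\zeta|\le\kappa_0$ and $|x^*-\Phi_\zeta(x)|\le r$. Then $x^*-\Phi_\zeta(y)$ differs from $x-y$ by at most $\frac18|x-y|+r$. Hence

$$\bigl|G_r\bigl(x^*-\Phi_\zeta(y)\bigr)\bigr|\lesssim r^{-d}e^{-|x-y|^2/(2r^2)}. \tag{5.2}$$

By Lemma 4.2, every point of $\mathcal D_T$ equals $\Phi_{is}(x)$ for some tangential $X$ and $|s|<\kappa$. So (5.1) and (5.2) give $|G_r*g|\lesssim[g]$ within distance $r$ of $\mathcal D_T$.

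For $U$, replace $g\circ\Phi_\zeta$ in (5.1) by $U_\zeta$, and use Theorem 5.1 and the Cauchy–Schwarz inequality. Cauchy's estimates give the bounds for the derivatives. ∎

We also need cut-off functions in $\mathcal A$. Set

$$S:=\sum_{j\ge0}2^j\,G_{2^{-j}}*\mathbb 1_{\mathbb R^d\setminus\Omega},\qquad\chi_r:=(1+rS)^{-1}.$$

**Lemma 5.3.** *In $\Omega$ one has $S\simeq\delta^{-1}$ and $|D^\alpha S|\lesssim\delta^{-1-|\alpha|}$ for $|\alpha|\le2$. Consequently, $\chi_r$ is Lipschitz, vanishes on $\partial\Omega$, and satisfies*

$$|1-\chi_r|+r|\nabla\chi_r|\lesssim r/(\delta+r). \tag{5.3}$$

*If $\kappa\simeq1$ is sufficiently small, then also $[\chi_r]+r[\nabla\chi_r]\lesssim1$.*

*Proof.* The term with $2^{-j}\simeq\delta(x)$ shows that $S(x)\gtrsim\delta(x)^{-1}$. The identity (5.1) holds for $|\zeta|\le\kappa_0$ with $\Omega$ replaced by its complement and $g=1$. By (5.2), Lemma 4.2 and Cauchy's estimates, for $y\in M(x)$ and $|\zeta|\le\kappa_0$,

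$$|D^\alpha S(x+\zeta y)|\lesssim\sum_{j\ge0}2^{j(1+|\alpha|)}e^{-4^j\delta(x)^2/4}\lesssim\delta(x)^{-1-|\alpha|}.$$

In particular, the series converges locally uniformly on each $\mathcal D_T$. The Schwarz lemma in $\zeta$ gives $|S(x+\zeta y)-S(x)|\le\frac12S(x)$ for $|\zeta|\le\kappa$, if $\kappa$ is small. Then $|1+rS(x+\zeta y)|\gtrsim1+r/\delta(x)$. The assertions on $\chi_r$ follow, since $\nabla\chi_r=-r\chi_r^2\nabla S$. ∎

## 6. Construction of $w$ and $\sigma$. Proof of Theorem 3.2(i)

**Lemma 6.1.** *If $g\in\mathcal A\cap C^1(\bar\Omega)$, then*

$$\|g-I_qg\|_\infty+\|\nabla(g-I_qg)\|\lesssim h^{-1}e^{-cq}\bigl([g]+\|\nabla g\|_\infty\bigr).$$

*Proof.* Work in one cube. One-dimensional interpolation increases the maximum norm of a function by a factor $O(q^C)$. By Markov's inequality, the same holds for its derivative. Hence, throughout the cube,

$$|\nabla_\xi(g-I_qg)|\lesssim q^C\|\nabla g\|_\infty. \tag{6.1}$$

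A complex neighbourhood of an inner cell, of fixed relative size in each $\xi_j$, is mapped into $\mathcal D_T$. The standard estimate for interpolation of analytic functions therefore gives

$$|g-I_qg|+\sum_j|\xi_j\partial_{\xi_j}(g-I_qg)|\lesssim t^2[g]$$

on inner cells, where $t:=e^{-c'q}$ and we may assume $t\ge2^{-q}$.

On the set where all $\xi_j\ge t$, the error and its $\xi$-gradient are thus $O(t[g])$. The rest of $[0,1]^d$ has measure $O(t)$ and lies within distance $O(t)$ of that set, and there we use (6.1). Finally, $|\nabla\xi_j|\lesssim h^{-1}$, and the Jacobian of $\xi\mapsto x$ is $\simeq|T|$. ∎

Let $U_s:=G_s*U$ with $s:=e^{-c_1q}$, and define

$$w:=I_qU_s,\qquad\sigma:=I_q\nabla U_s. \tag{6.2}$$

If $c_1$ is small, then $s\ge2^{-q}$, and Lemmas 5.2 and 6.1 give

$$\|U_s-w\|_\infty+\|\nabla U_s-\sigma\|_{H^1(\Omega)}\lesssim h^{-1}s. \tag{6.3}$$

It remains to compare $U_s$ with $U$. Here powers of $\varepsilon^{-1}$ and $h^{-1}$ are harmless.

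The maximum principle gives $|U|\lesssim1$, so $|\triangle U|\lesssim\varepsilon^{-2}$. On a Lipschitz domain, a function in $H^1_0(\Omega)$ with bounded Laplacian is Hölder continuous on $\bar\Omega$ [8, Theorem 8.29] and belongs to $H^{3/2}(\Omega)$ [14]. Its extension by zero therefore satisfies

$$\|U\|_{C^\gamma(\mathbb R^d)}+\|U\|_{H^{5/4}(\mathbb R^d)}\lesssim\varepsilon^{-2}$$

for some $\gamma\in(0,\frac18]$. It follows that

$$\|U-U_s\|_\infty+\|\nabla(U-U_s)\|\lesssim\varepsilon^{-2}s^\gamma,\qquad\varepsilon^2\|\triangle U_s\|\lesssim s^{-3/4}. \tag{6.4}$$

Next, we claim that $\varrho\lesssim\delta+s$. On an inner cell each barycentric coordinate varies by a bounded factor. So any two of its points are joined by $O(1)$ steps of the form (4.2), and $\delta$ also varies by a bounded factor. Every other cell lies within distance $O(2^{-q})$ of an inner one, and the claim follows.

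Consider the residual $\varepsilon^2\triangle U_s-bU_s+F$. On $\{\delta<s^{7/8}\}$, its $L_2$ norm with weight $\varrho$ is $O(s^{1/8})$, by (6.4).

For the remaining part of $\Omega$, let $W:=(bU-F)\mathbb 1_\Omega$. The distribution $\varepsilon^2\triangle U-W$ is supported on $\partial\Omega$ and is bounded in $H^{-1}(\mathbb R^d)$. By Gaussian decay, its convolution with $G_s$ is $O(s)$ where $\delta\ge s^{7/8}$. There the residual equals

$$(G_s*W-W)+b(U-U_s)+O(s).$$

Inside the elements $|\nabla b|+|\nabla F|\lesssim h^{-1}$. With (2.2), this gives $\|W(\cdot+y)-W\|\lesssim(\varepsilon h)^{-2}|y|^\gamma$, and so $\|G_s*W-W\|\lesssim(\varepsilon h)^{-2}s^\gamma$.

Combining these bounds with (6.3) and (6.4), we obtain

$$\|U-w\|_\infty+\|\nabla U-\sigma\|+\mathcal R\lesssim(\varepsilon h)^{-3}e^{-c_1\gamma q}. \tag{6.5}$$

Taking $q=\lceil CL\rceil$ with $C$ large proves (3.2). ∎

*Remark 6.2.* Changing the nodal values in (6.2) by $O(4^{-q})$ changes $w$ and $\sigma$ by $O(h^{-1}q^C2^{-q})$ in $W^1_\infty(\Omega)$, so (6.5) remains valid. For part (ii), it therefore suffices to compute $U_s$ and $\nabla U_s$ at the nodes of $V_q$ with error $O(4^{-q})$.

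## 7. A fast Gauss transform on anisotropic meshes

A long thin element meets very many cubes of side $r$, so the usual grouping of points into such cubes [9] is too expensive. We group them by the sets

$$E_r(x):=M(x)+B_r.$$

Two elementary facts are needed. First, for $E=M(x)$ with $x$ interior to an element, and for $E=E_r(x)$, one can find in $O(1)$ operations a parallelepiped $P$ centred at $0$ with $E\subset P\subset CE$. Second, suppose a function is holomorphic and bounded by $Y$ on $x+4(P+iP)$. Then its tensor-product Chebyshev interpolant of degree $n$ on $x+P$ has error $O(2^{-n}Y)$, and errors in the nodal values are amplified by $O(n^d)$.

Fix a sufficiently small constant $\kappa'$, and let $n$ be an integer. Take the inner cells of §3.1 with $q$ replaced by $n$. Divide each into $O(1)$ boxes $Q$ in the coordinates $\xi$, so small that $Q\subset x_Q+\kappa'M(x_Q)$ for a point $x_Q\in Q$. Each element contains $O(n^d)$ such boxes. They cover it up to a fraction $O(2^{-n})$ of its volume, and each of its points is within $O(2^{-n})$ of a box.

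Let $P_Q$ be the parallelepiped for $\kappa'M(x_Q)$. As $\kappa'$ is small, $x_Q+4(P_Q+iP_Q)\subset\mathcal D_T$. The *samples* of $g\in\mathcal A$ are its values at the Chebyshev nodes of all the sets $x_Q+P_Q$.

**Lemma 7.1.** *Let $2^{-n}\le r\le1$ and $|\alpha|\le2$, and let $O(n^{2d})$ target points be given in each element. Suppose the samples of $g\in\mathcal A$ are known with error $\eta$. Then $r^{|\alpha|}D^\alpha G_r*g$ can be evaluated at all targets in $O(Nn^C)$ operations, with error*

$$O\bigl(n^C(\eta+2^{-n}r^{-d}[g])\bigr). \tag{7.1}$$

*The exponents depend only on $d$.*

*Proof.* (a) *Evaluation at one point.* Let $\tilde g$ be the interpolant of the given samples on each box $Q$, and zero elsewhere. Replacing $g$ by $\tilde g$ causes an error of the form (7.1) at every real point $x$.

The same is true if we restrict the convolution integral to the cube of half-side $nr$ about $x$, and replace the kernel there by its Taylor polynomial of degree $Cn^2$. What remains is a sum of integrals of polynomials over polytopes with $O(1)$ faces. It costs $O(n^C)$ operations for each element that meets the cube.

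(b) *The algorithm.* While there is a target $a$ that has not received a value, make it a *centre* and do the following.

1. Search the mesh across facets, starting from the element containing $a$. Enter only elements that meet $a+\frac12M(a)+B_{C_1nr}$.
2. Let $P$ be the parallelepiped for $\kappa'E_r(a)$. Evaluate at the Chebyshev nodes of $a+P$ as in (a).
3. Interpolate, and assign values to all remaining targets in $a+\kappa'E_r(a)$.

The set $a+\frac12M(a)$ lies in the starting element. Every element needed in steps 2 and 3 is within distance $O(nr)$ of it. By the path property of $\Omega$, step 1 finds all these elements if $C_1$ is large.

By (4.1), the set $a+4(P+iP)$ lies within distance $r/2$ of $\bigcup_T\mathcal D_T$. Lemma 5.2 now shows that step 3 has the accuracy (7.1).

(c) *The cost.* Each visit to an element costs $O(n^C)$ operations, so it remains to count visits. Suppose $T$ is visited from the centre $a$. Then some box $Q\subset T$ is within distance $O(nr)$ of $a+\frac12M(a)$. By (4.1) and Lemma 4.1,

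$$cn^{-1}E_r(x_Q)\subset E_r(a)\subset CnE_r(x_Q),\qquad a\in x_Q+CnE_r(x_Q).$$

A later centre never belongs to $a+\kappa'E_r(a)$. Consider the norm with unit ball $E_r(x_Q)$. In this norm, the centres associated with $Q$ lie in a ball of radius $Cn$ and are $c\kappa'n^{-1}$-separated. Comparing volumes, there are $O(n^{2d})$ of them. Hence $T$ is visited $O(n^{3d})$ times. ∎

## 8. A multilevel iteration. Proof of Theorem 3.2(ii)

We solve (3.1) by an iteration that uses only Gaussian convolutions and multiplications by functions in $\mathcal A$.

### 8.1. The preconditioner

For $\ell\ge0$, let $r_\ell:=2^{-\ell}\varepsilon$, write $\chi_\ell$ for $\chi_{r_\ell}$, and set

$$K_\ell:=\sum_{j\ge0}16^{-j}G_{r_{\ell+j}}.$$

The Fourier multiplier of $K_\ell$ is comparable to that of $(1-r_\ell^2\triangle)^{-2}$. The inverse of this convolution therefore defines a Hilbert norm on $H^2(\mathbb R^d)$ with

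$$\|v\|_{(\ell)}\simeq\|v\|+r_\ell\|\nabla v\|+r_\ell^2\|D^2v\|.$$

Let $R\in H^{-1}(\Omega)$, and let $|||R|||_*$ be its norm dual to the energy norm. Define $\chi_\ell R\in H^{-1}(\mathbb R^d)$ by $v\mapsto R(\chi_\ell v)$, and put

$$\mathcal B_\ell R:=4^{-\ell}\chi_\ell\,K_\ell*(\chi_\ell R),\qquad\mathcal B:=\sum_{\ell\ge0}\mathcal B_\ell.$$

**Lemma 8.1.** *One has $R(\mathcal BR)\simeq|||R|||_*^2$. Moreover, for each $J$,*

$$\Bigl|\Bigl|\Bigl|\sum_{\ell>J}\mathcal B_\ell R\Bigr|\Bigr|\Bigr|^2\lesssim\sum_{\ell>J}4^{-\ell}\sup_{\|v\|_{(\ell)}=1}|R(\chi_\ell v)|^2. \tag{8.1}$$

*Proof.* Consider sequences $(v_\ell)$ with the squared norm $\sum a_\ell^2$, where $a_\ell:=2^\ell\|v_\ell\|_{(\ell)}$. Let $Z(v_\ell):=\sum\chi_\ell v_\ell$. Then $\mathcal B=ZZ^*$. Both assertions follow once we show that $Z$ is bounded into $H^1_0(\Omega)$ and has a bounded right inverse, uniformly in $\varepsilon$.

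(a) *Boundedness.* Clearly $\|Z(v_\ell)\|\lesssim\sum2^{-\ell}a_\ell$. Since $\sum_\ell4^{-\ell}t(1+4^{-\ell}t)^{-2}\lesssim1$ for $t\ge0$, the Plancherel and Cauchy–Schwarz relations give $\varepsilon^2\|\nabla\sum v_\ell\|^2\lesssim\sum a_\ell^2$.

It remains to treat $\sum(1-\chi_\ell)v_\ell$. By (5.3),

$$\varepsilon|\nabla((1-\chi_\ell)v_\ell)|\lesssim\nu_\ell W_\ell,\qquad\nu_\ell:=\frac{r_\ell}{\delta+r_\ell},\qquad W_\ell:=2^\ell(|v_\ell|+r_\ell|\nabla v_\ell|).$$

The one-dimensional Sobolev inequality, applied across the boundary, gives $\int_{\{\delta<t\}}W_\ell^2\lesssim(t/r_\ell)a_\ell^2$. Summing over dyadic strips, we get $\|\nu_mW_\ell\|\lesssim2^{-(m-\ell)/2}a_\ell$ for $m\ge\ell$. Hence

$$\langle\nu_\ell W_\ell,\nu_mW_m\rangle\le\|\nu_mW_\ell\|\,\|W_m\|\lesssim2^{-(m-\ell)/2}a_\ell a_m,$$

and the sum of these terms is $\lesssim\sum a_\ell^2$.

(b) *Right inverse.* Let $v\in H_0^1(\Omega)$. Let $\Theta_\ell$ be a fixed smooth even mollifier, scaled to have support in $B_{r_\ell}$. Set

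$$v^\ell:=\Theta_\ell*(v\mathbb 1_{\{\delta\ge2r_\ell\}}),\qquad v^{-1}:=0,\qquad v_\ell:=(1+r_\ell S)(v^\ell-v^{\ell-1}).$$

The difference $v^\ell-v^{\ell-1}$ is supported in the part of $\Omega$ where $\delta\ge r_\ell$. By Lemma 5.3, $a_0\lesssim\|v\|$, and for $\ell\ge1$,

$$a_\ell\lesssim2^\ell\|(\Theta_\ell-\Theta_{\ell-1})*v\|_{(\ell)}+2^\ell\|v\mathbb 1_{\{\delta<4r_\ell\}}\|.$$

The squares of the first terms sum to $O(\varepsilon^2\|\nabla v\|^2)$ by Plancherel's identity, and those of the second terms do so by (2.3). Finally, $Z(v_\ell)=\lim v^\ell=v$. ∎

### 8.2. The iteration

Let $A:=-\varepsilon^2\triangle+b$. The operator $\mathcal BA$ is self-adjoint in the energy inner product. By Lemma 8.1, there are constants $\lambda>0$ and $\vartheta<1$ such that $I-\lambda\mathcal BA$ has energy norm at most $\vartheta$.

With $q$ from §6, choose in turn sufficiently large integer constants $C_2,C_3,C_4$, and set

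$$k:=C_2q,\qquad J:=C_3k^2,\qquad n:=C_4J.$$

Starting from $U^0:=0$, define

$$U^{j+1}:=U^j+\lambda\sum_{\ell\le J}\mathcal B_\ell R^j,\qquad R^j:=F-AU^j,\qquad j<k. \tag{8.2}$$

(a) *The iterates belong to $\mathcal A$.* Write $R^j(v)=\langle g,v\rangle-\varepsilon\langle\mathbf g,\nabla v\rangle$, where $g:=F-bU^j$ and $\mathbf g:=\varepsilon\nabla U^j$. A calculation gives

$$\begin{gathered}\mathcal B_\ell R^j=2^{-\ell}\chi_\ell\psi_\ell,\qquad\varepsilon\nabla\mathcal B_\ell R^j=(r_\ell\nabla\chi_\ell)\psi_\ell+\chi_\ell\,r_\ell\nabla\psi_\ell,\\ \psi_\ell:=K_\ell*\bigl(2^{-\ell}\chi_\ell g-r_\ell\nabla\chi_\ell\cdot\mathbf g\bigr)+r_\ell\operatorname{div}K_\ell*(\chi_\ell\mathbf g).\end{gathered} \tag{8.3}$$

By Lemma 5.2, convolution with $r_\ell^{|\alpha|}D^\alpha K_\ell$ is uniformly bounded on $\mathcal A$ for $|\alpha|\le2$. Keeping only the first $J$ Gaussians in $K_\ell$ changes this operator by $O(4^{-J})$. By Lemma 5.3, all multipliers in (8.3) are bounded in $\mathcal A$. Therefore

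$$Y_j:=1+[U^j]+[\varepsilon\nabla U^j]\le(CJ)^j. \tag{8.4}$$

(b) *Convergence.* We estimate the levels omitted in (8.2). Fix $\ell$, and let $t:=2^{-\ell/2}$. Let $\mathbf g'$ be $\mathbf g$ multiplied by a cut-off that has gradient $O(t^{-1})$, vanishes within distance $t$ of the mesh facets, and equals $1$ beyond distance $2t$.

Cauchy's estimates in $\mathcal D_T$ give $|\operatorname{div}\mathbf g'|\lesssim Y_j/t$, and (2.2) gives $\|\mathbf g-\mathbf g'\|\lesssim Y_j(t/h)^{1/2}$. Integrating the term with $\mathbf g'$ by parts, we obtain, for $\|v\|_{(\ell)}=1$,

$$2^{-\ell}|R^j(\chi_\ell v)|\lesssim Y_j\bigl(2^{-\ell}t^{-1}+(t/h)^{1/2}\bigr)\lesssim Y_jh^{-1/2}2^{-\ell/4}.$$

By (8.1),

$$|||U-U^{j+1}|||\le\vartheta\,|||U-U^j|||+CY_jh^{-1/2}2^{-J/4}.$$

In view of (8.4), $k\ge\log(1/h)$ and the choice of $J$, this yields $|||U-U^k|||\lesssim\vartheta^k$. Hence, by the choice of $k$,

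$$|D^\alpha G_s*(U-U^k)|\lesssim s^{-d/2-1}\vartheta^k\lesssim4^{-q}\qquad\text{in }\mathbb R^d,\quad|\alpha|\le1. \tag{8.5}$$

(c) *Implementation.* We store approximate samples of $U^j$ and $\varepsilon\nabla U^j$, and denote their maximum error by $\eta_j$.

At each sample point $\delta\gtrsim h2^{-n}$. So $O(n)$ terms of the series for $S$ determine $\chi_\ell$ and $r_\ell\nabla\chi_\ell$ there to accuracy $2^{-n}$. Each term reduces to a Gaussian integral over the fixed polytope $\Omega$, evaluated as in part (a) of the proof of Lemma 7.1.

Products in (8.3) are formed pointwise. In each $K_\ell$ we keep $J$ Gaussians, whose widths are at least $\varepsilon4^{-J}$, and apply Lemma 7.1. Thus $\eta_0=0$ and

$$\eta_{j+1}\lesssim n^C\bigl(\eta_j+(4^{-J}+2^{-n}\varepsilon^{-d}4^{dJ})Y_j\bigr)\lesssim n^C(\eta_j+4^{-J}Y_j).$$

For the last step it suffices to take $C_4=4d+2$. Then $k\log n$ is small compared with $J$ when $C_3$ is large, so

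$$\eta_k\le n^{Ck}4^{-J}\le2^{-J}.$$

A final application of Lemma 7.1, with $r=s$, gives $G_s*U^k$ and its gradient at the nodes of $V_q$ with error $O(4^{-q})$. By (8.5) and Remark 6.2, the resulting pair satisfies (3.2).

The whole computation uses $O(kJ^2)$ transforms, each costing $O(Nn^C)$ operations. Since $k\lesssim L$ and $J,n\lesssim L^2$, Theorem 3.2(ii) follows. ∎

## 9. Patchwise local estimators are not robust

We finish by showing that communication across many layers of elements cannot be avoided. A related obstruction for discontinuous diffusion coefficients appears in [23].

Call an estimator *$k$-local*, $k\ge1$, if it has the form $\{\sum_T\eta_T^2\}^{1/2}$, where $\eta_T$ depends only on the mesh, on $T$, and on the source and $u_h$ within $k$ layers of elements around $T$. The dependence may be arbitrary.

Divide $(0,1)^2$ into rectangles of width $h_x$ and height $h_y$. Cut them by diagonals whose direction alternates from column to column. Let $u_h$ be the linear Galerkin approximation to $-\triangle u=F$ with zero boundary values.

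**Proposition 9.1.** *Suppose a $k$-local estimator $\eta$ satisfies $C_{\rm eff}^{-1}\eta\le\|\nabla(u_h-u)\|\le C_{\rm rel}\,\eta$ on this mesh for all piecewise constant $F$. Then $C_{\rm rel}C_{\rm eff}\gtrsim h_x/(kh_y)$.*

*Proof.* Let $F=(-1)^ig(y)$ in column $i$, where $g=\pm1$ on each row. Every interior hat function is even about the vertical line through its node, while $F$ is odd about that line on its support. So $u_h=0$.

For $g\equiv1$, testing with $\sin(\pi x/h_x)\sin(\pi y)$ gives $\|\nabla u\|\gtrsim h_x$. The corresponding estimator $\eta_*$ therefore satisfies $\eta_*\gtrsim h_x/C_{\rm rel}$.

Now let $g$ change sign every $4k$ rows. Then $F$ is the $y$-derivative of a function bounded by $4kh_y$, so $\eta\le4kh_yC_{\rm eff}$.

The $k$-layer patch of any $T$ meets at most $2k+1$ rows. For at least a quarter of the $8k$ shifts of this pattern, $g\equiv1$ on that patch, and $\eta_T$ takes the same value as in $\eta_*$. Averaging over the shifts, one of them has $\eta\ge\frac12\eta_*$. Combining the three inequalities completes the proof. ∎

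The elementwise oscillation of these sources is zero, and (1.3) applies to them. There is no conflict with [18, 19], whose data terms involve a continuous interpolant of the source and do not vanish here.
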